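\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the hard sphere phase transition on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

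\begin{abstract}
Bowen, Michelen and Perkins proved that hard spheres of any sufficiently large radius in the hyperbolic plane undergo a phase transition. We give an elementary proof, using a recursion for the density and an explicit self-similar boundary condition. The proof determines the uniqueness threshold up to a constant factor and extends to every dimension $d\ge 2$.
\end{abstract}
\maketitle

\section{Introduction}

In the hard sphere model, a gas is a random collection of non-overlapping balls of a common radius. Simulations have long indicated that this gas freezes in Euclidean space~\cite{AW}, but to our knowledge no phase transition has been established in any $\R^d$. Bowen, Michelen and Perkins~\cite{BMP} recently established one in the hyperbolic plane $\H^2$. Here we give a short, self-contained proof of their theorem.

Fix a radius $r>0$ and an activity $\lam>0$. Write $B(z)$ for the open ball of radius $2r$ about $z\in\H^d$, and $v$ for its volume. A \textbf{packing} is a set of points, called centers, at pairwise distances at least $2r$. For a bounded Borel set $\Lam$, the \textbf{hard sphere model} $\mu_\Lam$ is the law of a Poisson process of intensity $\lam$ on $\Lam$ conditioned to be a packing. The law of a random packing $X$ of $\H^d$ is an \textbf{$(r,\lam)$-Gibbs measure} if it satisfies the Dobrushin--Lanford--Ruelle (DLR) equations, as in \cite[Section 2.3]{BMP}: for every bounded Borel set $\Lam$, the conditional law of $X\cap\Lam$ given $X\setminus\Lam$ is the hard sphere model on $\Lam\setminus\bigcup_{z\in X\setminus \Lam}B(z)$.

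\begin{definition}
The \textbf{uniqueness threshold} is
\[
\lam_u(\H^d,r)=\inf\{\lam>0:\text{there is more than one $(r,\lam)$-Gibbs measure on $\H^d$}\}.
\]
\end{definition}

Michelen and Perkins~\cite{MP1,MP2} showed that $\lam_u\ge e/v$, so the existence of a phase transition comes down to the finiteness of $\lam_u$.

\begin{theorem}\label{T:main}
For every $r\ge 50$ we have $\lam_u(\H^2,r)\le 10^{10}/v$. In particular, $\lam_u(\H^2,r)<\infty$ for all $r$ in the unbounded open interval $(50,\infty)$.
\end{theorem}

The second sentence is the main theorem of Bowen, Michelen and Perkins \cite[Theorem 1]{BMP}, with the explicit set of radii $R_2=(50,\infty)$. The first sentence shows that the lower bound $e/v$ has the correct order for large $r$. We have not tried to optimize the constants.

\subsection{Proof strategy and further results}

Isometries carry Gibbs measures to Gibbs measures, so a unique Gibbs measure would have to be isometry-invariant. It is therefore enough to prove the following.

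\begin{theorem}\label{T:broken}
If $10^{10}\le\lam v\le v^{1/4}$, then some $(r,\lam)$-Gibbs measure on $\H^2$ is not isometry-invariant.
\end{theorem}

The model for the proof is the hard-core gas on a tree of large degree. There, a well-populated level forces the level above it to be nearly empty, and this leaves the next level free to be well populated. The alternation carries information from the leaves to the root.

In the upper half-plane with $r$ large, almost all of the area of $B(z)$ lies far below $z$, so the neighbors of $z$ behave like its children in a tree. We construct disjoint sets $P$ and $Q$ to play the roles of the even and odd levels. For $z\in P$, nearly all of $B(z)$ lies in $Q$ and below $z$. For $z\in Q$, the ball $B(z)$ contains a substantial part of $P$ below $z$. An induction on height then shows that, with a boundary condition favoring $P$, the density of centers is high on $P$ and low on $Q$, however distant the boundary is.

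The same two sets work in higher dimensions.

\begin{theorem}\label{T:higher}
For each $d\ge2$ there is a constant $C_d$ such that, if $C_d\le\lam v\le v^{1/4}$, then some $(r,\lam)$-Gibbs measure on $\H^d$ is not isometry-invariant. Consequently $\lam_u(\H^d,r)\le C_d/v$ for all sufficiently large $r$.
\end{theorem}

\subsection{Related work and discrete models}

The proof in~\cite{BMP} compares two invariant Gibbs measures. One is built from dense periodic packings, and the other from Glauber dynamics as a weak limit of Poisson factors. The two are separated using annealed entropy for free group actions. We use none of these ingredients. That proof also yields information beyond the statement of \cite[Theorem 1]{BMP}: it gives two \emph{invariant} Gibbs measures at \emph{every} large activity, and it applies near certain small radii with optimal lattice packings. Our argument concerns a window of moderate activities and does not recover these additional conclusions.

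Our one analytic tool, Lemma~\ref{L:recursion}, is the density recursion of Michelen and Perkins~\cite{MP1}, a continuum form of Weitz's recursion~\cite{Weitz}. They order the points of $B(z)$ by distance from $z$, whereas we order them by height; we include the short proof. They used the recursion to prove uniqueness. In~\cite{MP2} they also showed that it has multiple solutions above their threshold when the underlying space has the geometry of a tree, and they observed that their geometric improvement to the bound $e/v$ fades as the curvature tends to $-\infty$.

Boundary conditions favoring one of two classes of sites go back to Dobrushin's work on the hard-core model on $\Z^d$~\cite{Dobrushin}. The alternation of levels on trees is due to Spitzer~\cite{Spitzer} and Kelly~\cite{Kelly}. What we add is the ordering by height, which lets the induction close in $\H^2$, and the construction of $P$ and $Q$.

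\subsection{Outline of the paper}

\begin{itemize}
\item \S\ref{S:prelim} fixes coordinates and proves the recursion.
\item \S\ref{S:criterion} shows that suitable sets $P$ and $Q$ produce a non-invariant Gibbs measure.
\item \S\ref{S:sets} constructs these sets.
\item \S\ref{S:proofs} deduces Theorems~\ref{T:broken}, \ref{T:main} and~\ref{T:higher}.
\item \S\ref{S:open} poses two questions.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

\subsection{The upper half-plane}

We take $\H^2=\{(x,y):y>0\}$ with area element $y^{-2}\,dx\,dy$, and call $h(z)=y$ the \textbf{height} of $z=(x,y)$. Horizontal translations and the dilations $z\mapsto sz$ are isometries. Put $S=4\sinh^2r$, so that $v=\pi S$. The formula $\cosh\dist(z,w)=1+|z-w|^2/(2h(z)h(w))$ gives
\begin{equation}\label{E:ball}
(x',y')\in B\bigl((x,y)\bigr)\quad\Longleftrightarrow\quad (x-x')^2+(y-y')^2<Syy'.
\end{equation}
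The \textbf{lower part} of the ball $B(z)$ is
\[
B^-(z)=\{w\in B(z):h(w)\le h(z)/2\}.
\]

\subsection{Gibbs measures in finite and infinite volume}

Call a function or event \textbf{local} if it depends only on the centers in some bounded set. The following is standard.

\begin{fact}\label{F:limit}
Let $\Lam_n$ be bounded Borel sets such that each bounded set lies in $\Lam_n$ for all large $n$. Then a subsequence of $(\mu_{\Lam_n})$ converges, on every local event, to a Gibbs measure.
\end{fact}

\begin{proof}
For a ball $K\subset\Lam_n$, the law of $X\cap K$ under $\mu_{\Lam_n}$ has density at most $e^{\lam\Vol(K)}$ with respect to the Poisson process on $K$. Weak$^*$ compactness in $L^\infty$, a diagonal argument and Kolmogorov's extension theorem give a subsequential limit $\mu$, with convergence for all bounded measurable local functions. The DLR equation for a bounded set $\Lam$ says that each such function has the same mean as its average over a resampling in $\Lam$. That average is again bounded and local. The equation holds for $\mu_{\Lam_n}$ once $\Lam\subset\Lam_n$, so it holds for $\mu$.
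\end{proof}

\subsection{The recursion}

For a bounded Borel set $W$, the partition function is
\[
Z(W)=\sum_{n\ge0}\frac{\lam^n}{n!}\int_{W^n}\prod_{i<j}\one\{\dist(z_i,z_j)\ge2r\}\,d\Vol^{\otimes n}.
\]
We work with the probability that there is room for a new center at $z$, namely
\[
a_W(z)=\mu_W\bigl(X\cap B(z)=\emptyset\bigr)=\frac{Z(W\setminus B(z))}{Z(W)}.
\]
For $z\in W$, the density of centers at $z$ is $\lam a_W(z)$.

\begin{lemma}\label{L:recursion}
Fix a bounded Borel set $W$ and a point $z$. For $t\ge0$ let $W_t=W\setminus\{u\in B(z):h(u)>t\}$. Then
\begin{equation}\label{E:recursion}
-\log a_W(z)=\lam\int_{W\cap B(z)}a_{W_{h(w)}}(w)\,d\Vol(w).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(t)=Z(W_t)\ge1$. Since $W_0=W\setminus B(z)$ and $W_t=W$ for large $t$, we have $a_W(z)=f(0)/f(\infty)$. Sort the packings of $W_t$ according to their highest center $w$ in $B(z)$, if they have one; ties have measure zero. The other centers form an arbitrary packing of $W_{h(w)}\setminus B(w)$, and $Z(W_{h(w)}\setminus B(w))=a_{W_{h(w)}}(w)f(h(w))$. Hence
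\[
f(t)=f(0)+\lam\int_{W\cap B(z)\cap\{h\le t\}}a_{W_{h(w)}}(w)\,f(h(w))\,d\Vol(w).
\]
By Fubini's theorem $f$ is absolutely continuous, and for almost every $t$,
\[
(\log f)'(t)=\lam\int_{\{x:\,(x,t)\in W\cap B(z)\}}a_{W_t}\bigl((x,t)\bigr)\,\frac{dx}{t^2}.
\]
Integrating over $t$ gives \eqref{E:recursion}.
\end{proof}

\section{A Gibbs measure of non-constant density}\label{S:criterion}

This section reduces Theorem~\ref{T:broken} to a statement about areas.

\begin{proposition}\label{P:criterion}
Let $\lam v\ge2$. Suppose that $P,Q\subset\H^2$ are disjoint non-empty Borel sets with
\begin{align}
\lam\Vol\bigl(B(z)\setminus(Q\cap B^-(z))\bigr)&\le 1/2&&\text{for all }z\in P,\label{E:P}\\
\lam\Vol\bigl(P\cap B^-(z)\bigr)&\ge e\log(2\lam v)&&\text{for all }z\in Q.\label{E:Q}
\end{align}
Then some $(r,\lam)$-Gibbs measure is not isometry-invariant.
\end{proposition}

\begin{proof}
Put $\eps=1/(2\lam v)$, so that $\eps<1/e$. Let $D_s$ be the ball of radius $s$ about a fixed origin. Fix $n$ and let
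\[
\Lam=\Lam_n=D_n\cup(P\cap D_{n+2r}).
\]
Since $P$ and $Q$ are disjoint, $\Lam\cap Q\subset D_n$. Therefore
\begin{equation}\label{E:boundary}
P\cap B(z)\subset\Lam\qquad\text{for all }z\in\Lam\cap Q.
\end{equation}
Say that a Borel set $W\subset\Lam$ is \textbf{intact below $z$} if it contains every point of $\Lam$ of height at most $h(z)$. We claim that whenever $z\in\Lam$ and $W$ is intact below $z$,
\begin{equation}\label{E:claim}
a_W(z)\ge1/e\quad\text{if }z\in P,\qquad\qquad a_W(z)\le\eps\quad\text{if }z\in Q.
\end{equation}

The heights of points of $\Lam$ are bounded below by some $h_0>0$. We prove \eqref{E:claim} for $h(z)<2^jh_0$ by induction on $j$; the case $j=0$ is vacuous. In the inductive step, consider the integrand of \eqref{E:recursion} at a point $w\in W\cap B^-(z)$. The set $W_{h(w)}$ is intact below $w$, because it is obtained from $W$ by deleting only points higher than $w$. Also $h(w)\le h(z)/2$, so the inductive hypothesis applies to $w$. Thus the integrand is at least $1/e$ on $W\cap P\cap B^-(z)$ and at most $\eps$ on $W\cap Q\cap B^-(z)$. It lies in $[0,1]$ everywhere.

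If $z\in P$, then \eqref{E:recursion} and \eqref{E:P} give
\[
-\log a_W(z)\le\lam v\eps+1/2=1.
\]
If $z\in Q$, then $P\cap B^-(z)\subset W$ by \eqref{E:boundary} and intactness. So \eqref{E:recursion} and \eqref{E:Q} give
\[
-\log a_W(z)\ge e^{-1}\lam\Vol\bigl(P\cap B^-(z)\bigr)\ge\log(1/\eps).
\]
This proves the claim.

Now fix $p\in P$ and $q\in Q$. Taking $W=\Lam_n$ in \eqref{E:claim} gives $a_{\Lam_n}(p)\ge1/e$ and $a_{\Lam_n}(q)\le\eps$ for all large $n$. By Fact~\ref{F:limit} there is a Gibbs measure $\mu$ with
\[
\mu\bigl(X\cap B(p)=\emptyset\bigr)\ge1/e>\eps\ge\mu\bigl(X\cap B(q)=\emptyset\bigr).
\]
Some isometry maps $B(p)$ onto $B(q)$, so $\mu$ is not invariant.
\end{proof}

\section{Two self-similar sets}\label{S:sets}

We now construct $P$ and $Q$. The activity plays no role in this section.

\begin{proposition}\label{P:sets}
Let $M\ge10^4$ be an integer and suppose that $S\ge M^3$. Then there are disjoint non-empty Borel sets $P,Q\subset\H^2$ such that
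\begin{enumerate}[\upshape(a)]
\item $\Vol\bigl(B(z)\setminus(Q\cap B^-(z))\bigr)\le 12S/M$ for all $z\in P$;
\item $\Vol\bigl(P\cap B^-(z)\bigr)\ge S/(72\sqrt M)$ for all $z\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=\lceil S^2/M^2\rceil$, so that $9S<S^2/M^2\le N\le2S^2/M^2$. Given a half-open interval $I$, cut it into $N$ equal half-open \textbf{blocks}, and then cut every second block into $M$ equal half-open pieces. The resulting intervals are the \textbf{children} of $I$. They partition $I$, and they have two lengths, $|I|/N$ and $|I|/(MN)$. Writing $I^*$ for the closed middle third of $I$, define the rectangles
\[
P(I)=I^*\times\Bigl[\frac{|I|}{2M},\frac{|I|}{M}\Bigr],\qquad
Q(I)=I\times\Bigl[\frac{|I|}{9MS},\frac{M|I|}{9S}\Bigr].
\]
Each $P(I)$ has hyperbolic area $M/3$. Let $P=\bigcup_IP(I)$ and $Q=\bigcup_IQ(I)$, where $I$ runs over $[0,1)$ and all its descendants.

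\smallskip
\emph{Disjointness.} Two intervals $I,J$ of this family are disjoint or nested. If they are disjoint, so are $P(I)$ and $Q(J)$. If $J\subseteq I$, then $Q(J)$ lies strictly below $P(I)$, because $M/(9S)<1/(2M)$. If $I\subsetneq J$, then $|I|\le|J|/N<|J|/(9S)$, so $P(I)$ lies strictly below $Q(J)$. Hence $P\cap Q=\emptyset$.

\smallskip
The construction commutes with horizontal translations and dilations, and so does $z\mapsto B^-(z)$. It therefore suffices to check (a) for $z\in P(I)$ and (b) for $z\in Q(I)$ when $I=[0,1)$.

\smallskip
\emph{Proof of} (a). Let $z=(x,y)\in P(I)$, so that $1/3\le x\le2/3$ and $1/(2M)\le y\le1/M$. By \eqref{E:ball}, every $(x',y')\in B(z)$ satisfies
\[
y'>\frac{y}{S+2}\ge\frac1{9MS}\qquad\text{and}\qquad|x-x'|<\sqrt{Sy'/M}.
\]
If also $y'\le M/(9S)$, then $|x-x'|<1/3$ and $y'\le y/2$, so $(x',y')\in Q(I)\cap B^-(z)$. The rest of $B(z)$ has area at most
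\[
\int_{M/(9S)}^\infty2\sqrt{St/M}\;\frac{dt}{t^2}=\frac{12S}{M}.
\]

\smallskip
\emph{Proof of} (b). Let $z=(x,y)\in Q(I)$. We use the long children if $z$ is high in $Q(I)$ and the short children if it is low: put $\ell=1/N$ if $y\ge1/(9S)$, and $\ell=1/(MN)$ otherwise. In both cases $N/(9S)\le y/\ell\le MN/(9S)$, and so
\begin{equation}\label{E:ratio}
2\le\frac{S}{9M^2}\le\frac y\ell\le\frac S{4M}.
\end{equation}
Set $\delta=\ell S/(6M^{3/2})$. By \eqref{E:ratio}, both $\delta^2$ and $y^2$ are at most $Sy\ell/(4M)$. Consider the rectangle
\[
R=[x-\delta,x+\delta]\times\Bigl[\frac{\ell}{2M},\frac\ell M\Bigr].
\]
Every $(x',y')\in R$ satisfies $y'\le\ell\le y/2$ and
\[
(x-x')^2+(y-y')^2<\delta^2+y^2\le\frac{Sy\ell}{2M}\le Syy'.
\]
Thus $R\subset B^-(z)$.

It remains to count the rectangles of $P$ inside $R$. We have $\delta\le\sqrt M/(6S)<1$ and $N\delta\ge S/(6M^{5/2})\ge\sqrt M/6\ge6$. So $[x-\delta,x+\delta]\cap I$ has length at least $\delta$ and contains at least $N\delta-2$ consecutive blocks. At least $(N\delta-3)/2\ge N\delta/4$ of these blocks are made up of children of length $\ell$. Hence $[x-\delta,x+\delta]$ contains at least $\delta/(4\ell)$ children $J$ of length $\ell$. Their rectangles $P(J)$ are disjoint and lie in $R$, so
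\[
\Vol\bigl(P\cap B^-(z)\bigr)\ge\frac{\delta}{4\ell}\cdot\frac M3=\frac{S}{72\sqrt M}.\qedhere
\]
\end{proof}

\begin{remark}
Here is the reason for using children of two lengths. The heights in $Q(I)$ span a ratio of $M^2$. A single row of rectangles serving all of $Q(I)$ would give an area of order only $S/M$ in (b). This is the same order as the error in (a), and it misses \eqref{E:Q} by a logarithm. With two interleaved rows, each row has to serve a ratio of only $M$.
\end{remark}

\section{Proofs of the main theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:broken}]
Let $M=\lceil24\lam S\rceil$. Since $v=\pi S$ and $10^{10}\le\lam v\le v^{1/4}$, we have
\[
7\cdot10^{10}\le7\lam v\le M\le8\lam v,\qquad \frac M{25}\le\lam S\le\frac M{24},\qquad M^3\le512\,v^{3/4}\le S.
\]
Take $P$ and $Q$ from Proposition~\ref{P:sets}. Part (a) gives \eqref{E:P}, because $12\lam S/M\le1/2$. Part (b) gives \eqref{E:Q}, because for $M\ge7\cdot10^{10}$,
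\[
\frac{\lam S}{72\sqrt M}\ge\frac{\sqrt M}{1800}\ge e\log M\ge e\log(2\lam v).
\]
Now apply Proposition~\ref{P:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $r\ge50$, then $v>e^{100}>10^{40}$, so Theorem~\ref{T:broken} applies with $\lam=10^{10}/v$. The resulting measure and one of its images under an isometry are distinct $(r,\lam)$-Gibbs measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:higher}]
Let $k=d-1$; implied constants depend only on $d$. Write points of $\H^d$ as $(x,\xi,y)\in\R\times\R^{d-2}\times(0,\infty)$, with volume element $y^{-k-1}\,dx\,d\xi\,dy$. Then \eqref{E:ball} holds with $|\xi-\xi'|^2$ added on the left of the inequality, and $v\asymp S^k$ for $S\ge1$. Fact~\ref{F:limit}, Lemma~\ref{L:recursion} and Proposition~\ref{P:criterion} hold in $\H^d$ with the same proofs.

Let $M=\lceil6(4\lam)^{1/k}S\rceil$, so that $M^k\asymp\lam v\le v^{1/4}\asymp S^{k/4}$. If $C_d$ is large, then $M\ge10^4k$ and $S\ge M^3$. Take the sets $P$ and $Q$ constructed in Section~\ref{S:sets}, and extend them to $\H^d$ by letting $\xi$ be arbitrary.

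In the proof of (a), the rest of $B(z)$ now has volume at most
\[
\int_{M/(9S)}^\infty\Bigl(2\sqrt{St/M}\Bigr)^k\frac{dt}{t^{k+1}}=\frac2k\Bigl(\frac{6S}M\Bigr)^k\le\frac1{2\lam},
\]
which gives \eqref{E:P}.

In the proof of (b), replace $\delta$ by $\delta'=\delta/\sqrt k$, which still satisfies $N\delta'\ge6$. Replace $[x-\delta,x+\delta]$ in the definition of $R$ by the cube of half-side $\delta'$ about $(x,\xi)$. Then $R\subset B^-(z)$ as before. The middle thirds of the children counted there have total length at least $\delta'/12$, so
\[
\lam\Vol\bigl(P\cap B^-(z)\bigr)\ge\lam\,\frac{\delta'}{12}\,(2\delta')^{k-1}\int_{\ell/(2M)}^{\ell/M}\frac{dt}{t^{k+1}}\ge\frac\lam{12}\Bigl(\frac{S}{6\sqrt{kM}}\Bigr)^k\asymp\sqrt{\lam v}.
\]
This gives \eqref{E:Q} when $C_d$ is large, and Proposition~\ref{P:criterion} applies. For the last assertion, take $\lam=C_d/v$ with $r$ so large that $v\ge C_d^4$.
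\end{proof}

\section{Open questions}\label{S:open}

For large $r$ the threshold lies between $e/v$ and $C_d/v$. The comparison with trees in~\cite{MP2} suggests that the lower bound is the truth.

\begin{question}
For fixed $d\ge2$, does $v\,\lam_u(\H^d,r)$ tend to $e$ as $r\to\infty$?
\end{question}

Bowen, Michelen and Perkins \cite[Section 8]{BMP} ask whether there are non-invariant Gibbs measures on $\H^2$ at large activity. Theorem~\ref{T:broken} supplies them in a window of activities, but condition \eqref{E:P} fails for our sets as $\lam\to\infty$ with $r$ fixed.

\begin{question}
For large $r$, is there a non-invariant $(r,\lam)$-Gibbs measure on $\H^d$ for every $\lam\ge C_d/v$?
\end{question}

\end{document}
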